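\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\exc}{ex}
\DeclareMathOperator{\texc}{\widetilde{ex}}
\DeclareMathOperator{\pn}{pn}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: #2.}}

\title{A short proof of the path decomposition theorem for tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao, Granet, K\"uhn, Lo, and Osthus determined the least number of paths needed to decompose a large tournament, except for certain almost regular tournaments of odd order. In particular, they proved the Alspach--Mason--Pullman conjecture for large tournaments. We give a much shorter proof of their theorem. The argument also covers the remaining tournaments, and so confirms a conjecture from their paper.
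\end{abstract}

\maketitle

\section{Introduction}

Kelly conjectured in 1968 that the edges of a regular tournament can be partitioned into Hamilton cycles. K\"uhn and Osthus~\cite{KO} proved this for large tournaments. A tournament which is not regular has no decomposition into cycles at all, and the natural substitute is a decomposition into as few paths as possible.

\subsection{Background}

The \emph{path number} $\pn(D)$ of a digraph $D$, first studied by Alspach and Pullman~\cite{AP}, is the least number of directed paths whose edge sets partition $E(D)$. The \emph{excess} of a vertex $v$ is $\exc(v):=d^+(v)-d^-(v)$. Write $\exc^\pm(v):=\max\{\pm\exc(v),0\}$, let $\Delta^0(D)$ be the largest in- or outdegree in $D$, and put
\[
\exc(D):=\sum_{v}\exc^+(v)=\sum_v\exc^-(v),\qquad \texc(D):=\max\{\exc(D),\Delta^0(D)\}.
\]
In any path decomposition, at least $\exc^+(v)$ paths start at $v$ and at least $\max\{d^+(v),d^-(v)\}$ paths contain $v$. Hence $\pn(D)\ge\texc(D)\ge\exc(D)$.

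\begin{conjecture}[Alspach, Mason, and Pullman~\cite{AMP}]\label{conj:AMP}
If $T$ is a tournament of even order, then $\pn(T)=\exc(T)$.
\end{conjecture}

Lo, Patel, Skokan, and Talbot~\cite{LPST} noted that this contains Kelly's conjecture. They proved it when $\exc(T)\ge Cn$, where $n$ is the order of $T$ and $C$ is a large constant. They also gave a short elementary proof of the following result, in which $n$ may have either parity.

\begin{thm}[{\cite[Section 3]{LPST}}]\label{thm:LPST}
If $n$ is sufficiently large, then every tournament $T$ on $n$ vertices with $\exc(T)\ge n^{2-1/18}$ satisfies $\pn(T)=\exc(T)$.
\end{thm}

Gir\~ao, Granet, K\"uhn, Lo, and Osthus~\cite{GGKLO} proved Conjecture~\ref{conj:AMP} for large $n$ as a consequence of a more general theorem. An \emph{apex tournament} is obtained from a regular tournament on a set $V_0$ by adding two vertices $v_+,v_-$, the edge $v_-v_+$, and all edges from $v_+$ to $V_0$ and from $V_0$ to $v_-$. Regular and apex tournaments are called \emph{exceptional}. Let $N^\pm(T):=|\{v:\exc^\pm(v)>0\}|+\texc(T)-\exc(T)$.

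\begin{thm}[{\cite[Theorem 1.8]{GGKLO}}]\label{thm:GGKLO}
Let $\beta>0$, let $n$ be sufficiently large in terms of $\beta$, and let $T$ be a non-exceptional tournament on $n$ vertices. If $\texc(T)\ge n/2+\beta n$, or if $N^+(T),N^-(T)\ge\beta n$, then $\pn(T)=\texc(T)$.
\end{thm}

\subsection{New results}

Our purpose is to give a short proof of Theorem~\ref{thm:GGKLO}. The conditions involving $\beta$ play no role in this proof, so we obtain the following stronger statement, which is \cite[Conjecture 1.7]{GGKLO}.

\begin{thm}\label{thm:main}
If $n$ is sufficiently large, then every non-exceptional tournament $T$ on $n$ vertices satisfies $\pn(T)=\texc(T)$.
\end{thm}

A tournament of even order is not exceptional and has $\texc(T)=\exc(T)$ (see Proposition~\ref{prop:zero}). Thus Theorem~\ref{thm:main} includes Conjecture~\ref{conj:AMP} for large $n$.

Apart from Hall's theorem and standard concentration inequalities, we quote four results: Theorem~\ref{thm:LPST} and the three results on robust outexpanders at the start of Section~\ref{sec:rob}. Among them is the theorem of K\"uhn and Osthus behind Kelly's conjecture. All four are also used in~\cite{GGKLO}. We use no result proved in~\cite{GGKLO}.

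\subsection{Organisation of the paper}

Section~\ref{sec:overview} outlines the argument and compares it with earlier work. Sections~\ref{sec:notation} and~\ref{sec:prelim} contain notation and tools. In Section~\ref{sec:derive} we state two lemmas and deduce Theorem~\ref{thm:main} from them. The lemmas are proved in Sections~\ref{sec:cycles} and~\ref{sec:skeletons}, and Section~\ref{sec:remarks} contains some remarks.

\section{Proof overview}\label{sec:overview}

Let $k:=\texc(T)$. We decide at the outset that the $i$th path will run from $x_i$ to $y_i$, and we add an auxiliary edge $y_ix_i$ for each $i\in[k]$. Every vertex then has equal in- and outdegree, at most $k$. It remains to decompose this multidigraph into $k$ cycles with one auxiliary edge each.

\subsection{Almost regular tournaments}

Our key result, Lemma~\ref{lm:cycles}, provides such a decomposition when $T$ is almost regular. In fact, it lets us prescribe a small linear forest in \emph{every} cycle. The closest earlier result is \cite[Theorem 14.2]{GGKLO}, which prescribes forests in all but a small proportion of the cycles of a Hamilton decomposition. The last cycles come from the K\"uhn--Osthus theorem, which gives no control over which edges share a cycle.

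We gain this control as follows. Suppose that $r$ of the forests lie in a set $S$ which is much larger than $r$, and fix $a,b\in S$. We can greedily extend each forest to a $(b,a)$-path with vertex set $S$. The K\"uhn--Osthus theorem decomposes a suitable digraph into $r$ paths from $a$ to $b$ whose interiors avoid $S$. These paths are interchangeable, so any one of them completes any one of the $(b,a)$-paths to a cycle. This does not deal with leftover edges which meet $S$. We therefore use three disjoint sets $S_1,S_2,S_3$, since every edge avoids one of them.

\subsection{General tournaments}

By Theorem~\ref{thm:LPST}, we may assume that the set $W$ of vertices of large excess is small. Using Hall's theorem, we distribute the edges meeting $W$ among the $k$ cycles (Lemma~\ref{lm:skeletons}). We then suppress the vertices of $W$ and apply Lemma~\ref{lm:cycles} once, to $T-W$.

Since all $k$ paths are planned together, we never need to follow how $\texc$ changes as paths are removed. This is the main saving over~\cite{GGKLO}. The good partial decompositions, absorbing edges, auxiliary excess function, and three-stage cleaning procedure of that paper are no longer needed.

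Several ideas are taken from earlier work. Reserving an expander and finishing with the K\"uhn--Osthus theorem, treating $W$ separately, and placing the additional endpoints at vertices of excess zero are all as in~\cite{GGKLO}, which builds on~\cite{LPST}. Our skeletons are simple relatives of the layouts of~\cite{GGKLO}, which are also built with Hall's theorem. Replacing exceptional vertices by auxiliary edges goes back at least to~\cite{KO}. Closing a linear forest into a cycle through a small random set is a method used in~\cite{FKL,FLS,GGKLO}. We choose a new random set for each cycle, which avoids the nibble argument of~\cite{GGKLO}.

\section{Notation}\label{sec:notation}

Constants in a hierarchy such as $0<a\ll b\ll c$ are chosen from right to left, each sufficiently small in terms of the previous ones. The constants implicit in $O(\cdot)$ are absolute. We write $a=b\pm c$ for $|a-b|\le c$. A statement with the superscript $\pm$ is asserted for both signs.

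A \emph{digraph} has no loops and at most one edge $uv$ from $u$ to $v$. An \emph{oriented graph} is a digraph without $2$-cycles. A \emph{multidigraph} may have parallel edges, and is \emph{balanced} if $d^+(v)=d^-(v)$ for all $v$. We write $\delta^0$ and $\Delta^0$ for the minimum and maximum of all in- and outdegrees, and $d^{\max}(v):=\max\{d^+(v),d^-(v)\}$. The number of edges of $D$ from $X$ to $Y$ is $e_D(X,Y)$.

Paths and cycles are directed. A \emph{linear forest} is a union of vertex-disjoint paths, some of which may be single vertices. An \emph{auxiliary edge} is a new edge joining two distinct vertices. It is regarded as different from all other edges, including parallel ones.

\section{Preliminaries}\label{sec:prelim}

\subsection{Robust outexpanders}\label{sec:rob}

A digraph on $n$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $X$ with $\tau n\le|X|\le(1-\tau)n$, at least $|X|+\nu n$ vertices have at least $\nu n$ inneighbours in $X$.

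\begin{thm}[K\"uhn, Osthus, and Treglown~\cite{KOT}]\label{thm:Ham}
Let $0<1/n\ll\nu\ll\tau\ll\alpha\le1$. Every robust $(\nu,\tau)$-outexpander $D$ on $n$ vertices with $\delta^0(D)\ge\alpha n$ has a Hamilton cycle.
\end{thm}

\begin{thm}[{K\"uhn and Osthus~\cite[Theorem 1.2]{KO}}]\label{thm:KO}
Let $0<1/n\ll\nu\ll\tau\ll\alpha\le1$. Every $r$-regular robust $(\nu,\tau)$-outexpander on $n$ vertices with $r\ge\alpha n$ decomposes into Hamilton cycles.
\end{thm}

\begin{lm}[{see \cite[Lemma 13.1]{KO}}]\label{lm:dense}
Let $0<1/n\ll\nu\ll\tau\ll1$. Every oriented graph $D$ on $n$ vertices with $\delta^0(D)\ge2n/5$ is a robust $(\nu,\tau)$-outexpander.
\end{lm}

The next fact is immediate from the definition.

\begin{fact}\label{fact:stable}
Let $0<1/n\ll\eps\ll\nu\ll\tau\ll1$. Starting with a robust $(\nu,\tau)$-outexpander on $n$ vertices, delete at most $\eps n$ edges at each vertex, add or delete at most $\eps n$ vertices, and add any edges. The result is a robust $(\nu/2,2\tau)$-outexpander.
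\end{fact}

We use Theorem~\ref{thm:Ham} in the following form. The edges of $F$ need not belong to $\Gamma$.

\begin{lm}\label{lm:link}
Let $0<1/n\ll\eps\ll\nu\ll\tau\ll\alpha\le1$. Let $A$ be a set of $n$ vertices in a digraph $\Gamma$. Suppose that $\Gamma[A]$ is a robust $(\nu,\tau)$-outexpander and that every vertex of $\Gamma$ has at least $\alpha n$ inneighbours and $\alpha n$ outneighbours in $A$. Let $F$ be a linear forest with $V(F)\subseteq V(\Gamma)$ which has at most $\eps n$ components and at most $\eps n$ vertices in $A$. Then $F$ can be extended, using edges of $\Gamma$, to a cycle with vertex set $A\cup V(F)$.
\end{lm}

\begin{proof}
Let $A':=A\setminus V(F)$. For each component of $F$, say from $x$ to $y$, add to $\Gamma[A']$ a vertex with inneighbourhood $N^-_\Gamma(x)\cap A'$ and outneighbourhood $N^+_\Gamma(y)\cap A'$. By Fact~\ref{fact:stable} and Theorem~\ref{thm:Ham}, the resulting digraph has a Hamilton cycle. Replace each new vertex by its component.
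\end{proof}

To adjust degrees, we use a variant of \cite[Lemma 5.2]{KO}.

\begin{lm}\label{lm:degrees}
Let $0<1/n\ll\eps\ll\nu\ll\tau\ll\alpha\le1$ and $h:=\lceil\sqrt\eps n\rceil$. Let $D$ be a robust $(\nu,\tau)$-outexpander on $n$ vertices with $\delta^0(D)\ge\alpha n$. Let $c^\pm(v)$ be integers with $|c^\pm(v)|\le\eps n$ and $\sum_vc^+(v)=\sum_vc^-(v)$. Then $D$ has a spanning subdigraph with $d^\pm(v)=h+c^\pm(v)$ for all $v$.
\end{lm}

\begin{proof}
Let $g:=h+\lfloor\eps n\rfloor$. For each sign, form a list in which each $v$ occurs $\lfloor\eps n\rfloor-c^\pm(v)$ times in succession, and deal the list cyclically into sets $Y_1^\pm,\dots,Y_g^\pm$. No set receives a vertex twice, and $|Y_i^+|=|Y_i^-|\le3\sqrt\eps n$.

For each $i\in[g]$ in turn, take a perfect matching of auxiliary edges from $Y_i^+\setminus Y_i^-$ to $Y_i^-\setminus Y_i^+$. By Fact~\ref{fact:stable} and Lemma~\ref{lm:link}, unused edges of $D$ extend this matching to a cycle on $V(D)\setminus(Y_i^+\cap Y_i^-)$. These edges contribute $1$ to $d^\pm(v)$ if $v\notin Y_i^\pm$, and $0$ otherwise. Their union over all $i$ is as required.
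\end{proof}

We also need short connections.

\begin{fact}\label{fact:short}
In an oriented graph $D$ on $n$ vertices with $\delta^0(D)>2n/5$, there is a path of length at most $3$ from any vertex $x$ to any other vertex $y$.
\end{fact}

\begin{proof}
Otherwise $X:=N^+(x)$ and $Y:=N^-(y)$ are disjoint and $e_D(X,Y)=0$. Some vertex of $X$ then has outdegree at most $|X|/2+(n-|X|-|Y|)<2n/5$.
\end{proof}

\subsection{Probabilistic estimates}

Hoeffding's inequality~\cite{H} states that if $X$ is a sum of independent random variables, the $i$th of which lies in $[0,c_i]$, then
\[
\mathbb P[|X-\mathbb EX|\ge t]\le2\exp\Big(-2t^2\Big/\sum_ic_i^2\Big).
\]
Statements similar to the next one appear in \cite[Lemma 3.2]{KO2} and \cite[Section 4.2]{GGKLO}.

\begin{lm}\label{lm:sample}
Let $0<1/n\ll\nu\ll\tau\ll p\le1$, and let $D$ be an oriented graph on $n$ vertices. Form $\Gamma$ by keeping the edges of $D$ independently, each with probability at least $p$. With probability $1-o(1)$, the digraph $\Gamma[A]$ is a robust $(\nu,\tau)$-outexpander for every $A\subseteq V(D)$ with $|A|\ge n^{9/10}$ and $\delta^0(D[A])\ge2|A|/5$.
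\end{lm}

\begin{proof}
By Hoeffding's inequality and a union bound, with probability $1-o(1)$ we have $e_\Gamma(X,Y)\ge p\,e_D(X,Y)-n^{5/3}$ for all $X,Y\subseteq V(D)$. Let $A$ be as in the statement. By Lemma~\ref{lm:dense}, $D[A]$ is a robust $(2\nu/p,\tau)$-outexpander. Given $X\subseteq A$, let $Y$ consist of the vertices of $A$ whose number of inneighbours in $X$ is at least $2\nu|A|/p$ in $D$ but less than $\nu|A|$ in $\Gamma$. Then $\nu|A||Y|\ge e_\Gamma(X,Y)\ge2\nu|A||Y|-n^{5/3}$. So $|Y|\le\nu|A|$, and the lemma follows.
\end{proof}

\subsection{A property of the excess function}

In a tournament $T$ on $n$ vertices, we have $|\exc(v)|=2d^{\max}(v)-(n-1)$. In particular, if $T$ is not regular, then $\texc(T)\ge\Delta^0(T)\ge n/2$.

\begin{prop}\label{prop:zero}
Let $T$ be a tournament on $n$ vertices with $\texc(T)>\exc(T)$. Then $n$ is odd, and at least $(n-1)/2+\texc(T)-\exc(T)$ vertices have excess zero.
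\end{prop}

\begin{proof}
Choose $u$ with $d^{\max}(u)=\texc(T)$. Then
\[
\sum_{v\ne u}|\exc(v)|=2\exc(T)-|\exc(u)|=n-1-2\big(\texc(T)-\exc(T)\big)<n-1.
\]
So some excess is zero. Hence $n$ is odd and all excesses are even. Each non-zero term of the sum is therefore at least $2$, which gives the bound.
\end{proof}

\section{Deriving Theorem \ref{thm:main}}\label{sec:derive}

We now state the two lemmas described in Section~\ref{sec:overview}.

\begin{lm}[Cycle decomposition lemma]\label{lm:cycles}
Let $0<1/n\ll\eps\ll1/K\le1/3$. Let $D$ be an oriented graph on a set $V$ of $n$ vertices with $\delta^0(D)\ge(1/2-\eps)n$. Let $F_1,\dots,F_k$ be non-empty linear forests without isolated vertices, consisting of auxiliary edges on $V$. Let $G$ be the multidigraph obtained by adding $F_1,\dots,F_k$ to $D$. Suppose that
\begin{enumerate}[label=\upshape(\alph*)]
\item $G$ is balanced and $\Delta^0(G)\le k$;
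\item each $F_i$ has at most $\eps n$ vertices, and each vertex lies in at most $\eps n$ of the $F_i$;
\item at least $n/K$ of the $F_i$ have at most $K$ vertices.
\end{enumerate}
Then $G$ decomposes into cycles $C_1,\dots,C_k$ with $F_i\subseteq C_i$ for all $i\in[k]$.
\end{lm}

\begin{lm}[Skeleton lemma]\label{lm:skeletons}
Let $0<1/n\ll\eps\ll1$. Let $T$ be a non-exceptional tournament on $n$ vertices with $k:=\texc(T)\le\eps^4n^2$. Let $W:=\{v:|\exc(v)|>\eps n\}$ and $V':=V(T)\setminus W$. Then we can add $k$ auxiliary edges to $T$ to obtain a balanced multidigraph $T^*$, and partition the auxiliary edges and the edges of $T$ meeting $W$ into digraphs $L_1,\dots,L_k$ without isolated vertices, so that the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item Each $L_i$ has exactly one auxiliary edge. It is either a $2$-cycle in $W$, or a linear forest whose components start and end in $V'$.
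\item If $t$ of the $L_i$ are $2$-cycles, then $d^\pm_{T^*}(v)\le k-t$ for all $v\in V'$.
\item Each $L_i$ has at most $\eps n$ vertices in $V'$, and each $v\in V'$ lies in at most $3\eps n/2$ of the $L_i$.
\item If $i>10\eps k$, then $L_i$ is a linear forest and
\[
|V(L_i)\cap V'|\le2+2\,|\{w\in W:d_T^{\max}(w)\ge i-10\eps k\}|.
\]
\end{enumerate}
\end{lm}

We call the $L_i$ \emph{skeletons}. Since $\sum_v|\exc(v)|\le2k$, the set $W$ in Lemma~\ref{lm:skeletons} satisfies
\begin{equation}\label{eq:W}
|W|\le\frac{2k}{\eps n}\le2\eps^3n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k:=\texc(T)$, so $k\ge n/2$. We must decompose $T$ into $k$ paths. Fix constants with $1/n\ll\eps_0\ll1/K_0\ll\lambda\ll1$, and set
\[
(\eps,K):=\begin{cases}(3\lambda,3)&\text{if }k\le(1/2+\lambda)n,\\(\eps_0,K_0)&\text{otherwise.}\end{cases}
\]
In both cases $1/n\ll\eps\ll1/K$. If $k>\eps^4n^2$, then $k=\exc(T)$ and Theorem~\ref{thm:LPST} applies. Otherwise, apply Lemma~\ref{lm:skeletons}. From each of the $k-t$ skeletons $L_i$ which are linear forests, form $F_i$ by suppressing the vertices of $W$. That is, replace each subpath between consecutive vertices of $V'$ by an auxiliary edge.

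We claim that Lemma~\ref{lm:cycles} applies to $D:=T[V']$ and these $k-t$ forests, with $2\eps$ in place of $\eps$. By \eqref{eq:W}, we have $\delta^0(D)\ge(n-1-\eps n)/2-|W|\ge(1/2-\eps)n$. Suppression preserves the degrees in $V'$, so (ii) gives (a). Also, (iii) gives (b).

For (c), we show that $|V(F_i)|\le K$ whenever $i>k-n/K$. Such $i$ exceed $k/3$, so (iv) applies. If $k\le(1/2+\lambda)n$, then $|\exc(v)|\le2\lambda n+1$ for all $v$, so $W=\emptyset$ and $|V(F_i)|\le2$. Otherwise $k-n/2\ge\lambda k$, and each vertex $w$ counted in (iv) satisfies
\[
|\exc(w)|\ge2(k-n/K-10\eps k)-n\ge\lambda k.
\]
There are at most $2/\lambda$ such vertices, so $|V(F_i)|\le2+4/\lambda\le K$. This proves the claim.

Take the cycles given by Lemma~\ref{lm:cycles} and replace each $F_i$ by $L_i$. Together with the $t$ skeletons which are $2$-cycles, this decomposes $T^*$ into $k$ cycles with exactly one auxiliary edge each. Deleting the auxiliary edges leaves a decomposition of $T$ into $k$ paths.
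\end{proof}

\section{Cycle decompositions: proof of Lemma \ref{lm:cycles}}\label{sec:cycles}

\begin{proof}[Proof of Lemma~\ref{lm:cycles}]
Fix $\lceil n/K\rceil$ of the forests with at most $K$ vertices, and call them \emph{small}.

\step{1}{Reducing the number of forests}
Let $m:=\lfloor(1/2+2\eps)n\rfloor$. By (b), we have $\Delta^0(G)\le m$. If $k>m$, choose $k-m$ forests which are not small, and extend them to cycles one at a time. To extend $F_i$, join its components cyclically by paths of length at most $3$ made of unused edges of $D$. Choose the interiors of these paths to avoid each other, $V(F_i)$, and all vertices which are already interior to $\lceil\sqrt\eps n\rceil$ connecting paths.

The interiors have total size at most $\sum_i|V(F_i)|\le\eps n^2$, so at most $\sqrt\eps n+2\eps n$ vertices are forbidden at any time. Each vertex loses at most $\lceil\sqrt\eps n\rceil+\eps n$ inedges and at most as many outedges. Thus Fact~\ref{fact:short} always provides the next path.

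After deleting these cycles, the hypotheses hold with $m$ and $2\sqrt\eps$ in place of $k$ and $\eps$. Renaming $\eps$, we may therefore assume that
\begin{equation}\label{eq:deg}
(1/2-\eps)n\le d_D^\pm(v)\le d(v)\le k\le(1/2+\eps)n\qquad\text{for all }v\in V,
\end{equation}
where $d(v):=d_G^+(v)=d_G^-(v)$. Fix further constants with
\[
\eps\ll\gamma\ll\nu\ll\tau\ll p\ll1/K,
\]
and let $r:=\lfloor3pn/8\rfloor$.

\step{2}{Reserving three expanders}
Partition $V$ into $S_0,S_1,S_2,S_3$ by placing the vertices independently and uniformly at random. With probability $1-o(1)$, each $S_j$ has size $n/4\pm\eps n$, and each vertex has $n/8\pm\eps n$ inneighbours and $n/8\pm\eps n$ outneighbours in each $S_j$. The number of small forests inside a given $S_j$ has mean at least $4^{-K}n/K$ and, by (b), variance at most $K\eps n^2$. By Chebyshev's inequality, we may therefore also assume that each $S_j$ contains at least $pn$ small forests.

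For each $j\in[3]$, choose distinct $a_j,b_j\in S_j$ and a set $I_j$ of $r$ indices $i$ with $V(F_i)\subseteq S_j\setminus\{a_j,b_j\}$. Let $I_0$ be the set of the other $\ell:=k-3r$ indices. For $j\in[3]$, put $B_j:=V\setminus S_j$. Every edge lies inside at least one of $B_1,B_2,B_3$.

Independently give each edge of $D$ at most one label, each of the labels $1,2,3$ having probability $p$. Let $\Gamma_j$ be the digraph on $B_j$ formed by the edges inside $B_j$ with label $j$, and let $\Gamma:=\Gamma_1\cup\Gamma_2\cup\Gamma_3$. By Hoeffding's inequality and Lemma~\ref{lm:sample} (applied to $D$ and to each $D[B_j]$), we may assume the following.
\begin{enumerate}[label=\upshape($\Gamma$\arabic*)]
\item In $\Gamma_j$, each vertex of $B_j$ has $r/3\pm\eps n$ inneighbours and $r/3\pm\eps n$ outneighbours in each of the three classes which form $B_j$.\label{G1}
\item $\Gamma[A]$ is a robust $(\nu,\tau)$-outexpander whenever $|A|\ge\gamma n/2$ and $\delta^0(D[A])\ge2|A|/5$.\label{G2}
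\item $\Gamma_j$ and $\Gamma_j[B_j\cap B_{j'}]$ are robust $(\nu,\tau)$-outexpanders for all $j,j'\in[3]$.\label{G3}
\end{enumerate}

For each $j\in[3]$, choose a set $E_j\subseteq E(D)\setminus E(\Gamma)$ consisting of $r$ edges from $a_j$ to $S_0$ and $r$ edges from $S_0$ to $b_j$. Then, for each $i\in I_j$ in turn, extend $F_i$ to a $(b_j,a_j)$-path $Q_i$ with vertex set $S_j$, using previously unused edges of $D[S_j]$ outside $\Gamma$. The available edges always form an oriented graph with $\delta^0\ge2|S_j|/5$. So $Q_i$ exists by Lemmas~\ref{lm:dense} and~\ref{lm:link}, applied to $F_i$ together with a temporary auxiliary edge $a_jb_j$.

Let $D'$ consist of the edges of $D$ outside $\Gamma$, the $E_j$, and the $Q_i$. Up to an error of $O(\eps n)$, a vertex of $S_0$ has lost $3r$ edges in each direction to $\Gamma$. A vertex of $S_j$ with $j\in[3]$ has lost $2r$ to $\Gamma$, and $r$ to $E_j$ and the $Q_i$. Hence $d^\pm_{D'}(v)=\ell+O(\eps n)$ for all $v$. By Lemmas~\ref{lm:dense} and~\ref{lm:degrees}, with $c^\pm(v):=d^\pm_{D'}(v)-\ell$, we can delete edges from $D'$ to leave a regular digraph of degree $\ell-O(\sqrt\eps n)$. So Lemma~\ref{lm:dense} and Theorem~\ref{thm:KO} give a family $\mathcal H$ of at least $\ell-\gamma n/2$ edge-disjoint Hamilton cycles of $D'$.

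\step{3}{Constructing $C_i$ for $i\in I_0$}
We first decide which vertices each cycle will miss. Choose sets $Z_i\subseteq V\setminus V(F_i)$ for $i\in I_0$, each of size at most $11\eps n$, so that each $v$ lies in exactly $k-d(v)$ of them. This can be done greedily: by \eqref{eq:deg} we have $0\le k-d(v)\le2\eps n$, so at most $n/5$ of the sets ever reach size $10\eps n$, whereas $\ell\ge n/3$. Put $X_i:=Z_i\cup V(F_i)$. Then $|X_i|\le12\eps n$, and each vertex lies in at most $3\eps n$ of the $X_i$.

In $\ell$ rounds, one for each $i\in I_0$, we extend $F_i$ to a cycle $C_i$ on $V\setminus Z_i$ using unused edges of $D'\cup\Gamma$. Call a vertex \emph{active} in round $i$ if it meets an edge of $C_i\cap\Gamma$. We will ensure that
\begin{equation}\label{eq:active}
\text{every vertex is active in at most $6\gamma n$ rounds.}
\end{equation}
The process is random, and we abandon it if \eqref{eq:active} or \eqref{eq:A} below ever fails. Let $\Gamma'$ denote the unused part of $\Gamma$ at the start of the current round.

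In all but the last $\lceil\gamma n\rceil$ rounds, proceed as follows. Choose $H$ uniformly from the cycles of $\mathcal H$ which have not been chosen before. There are at least $\gamma n/2$ of these. Split the vertices of $H$ into at most $\lceil\sqrt n\rceil$ segments, each consisting of at most $\lceil\sqrt n\rceil$ consecutive vertices. Select each segment independently with probability $\gamma$, and let $A$ be the set of vertices outside $X_i$ in the selected segments. By Hoeffding's inequality, with probability $1-o(1/n)$ we have
\begin{equation}\label{eq:A}
|A\cap Y|=\gamma|Y|\pm13\eps n
\end{equation}
for $Y=V$ and for all sets $Y$ of the form $N_D^\pm(v)$, $N_{\Gamma'}^\pm(v)$, or $N^\pm_{\Gamma\setminus\Gamma'}(v)$.

By \eqref{eq:A} and \ref{G2}, $\Gamma[A]$ is a robust $(\nu,\tau)$-outexpander. By \eqref{eq:active} and \eqref{eq:A}, at most $14\gamma|A|$ of its edges at any vertex have been used. So $\Gamma'[A]$ is a robust $(\nu/2,2\tau)$-outexpander. Also, $\delta^0(\Gamma')\ge pn/2$ by \ref{G1} and \eqref{eq:active}, so in $\Gamma'$ every vertex has at least $p|A|/4$ inneighbours and $p|A|/4$ outneighbours in $A$. The linear forest $F_i\cup(H-(A\cup X_i))$ has at most $\eps n+|X_i|+\lceil\sqrt n\rceil\le\sqrt\eps|A|$ components. Lemma~\ref{lm:link} extends it to the required cycle $C_i$ using edges of $\Gamma'$.

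In the last $\lceil\gamma n\rceil$ rounds, apply Lemma~\ref{lm:link} directly to $\Gamma'$ and $F_i$ with $A:=V\setminus X_i$. Its hypotheses follow from \ref{G1}, \ref{G2}, \eqref{eq:active}, and Fact~\ref{fact:stable}.

It remains to check \eqref{eq:active}. If $v\notin X_i$ is active in a round of the first kind, then
\begin{itemize}
\item $v$ or one of its two neighbours on $H$ lies in a selected segment, or
\item $H$ contains an edge between $v$ and $X_i$.
\end{itemize}
Conditionally on the earlier rounds, the first event has probability at most $3\gamma$. As the cycles in $\mathcal H$ are edge-disjoint, the second has probability at most $|X_i|/(\gamma n/2)\le\gamma$. The number of such rounds is therefore stochastically dominated by $\mathrm{Bin}(\ell,4\gamma)$, and is at most $4\gamma n$ with probability $1-o(1/n)$. There are at most $3\eps n+\lceil\gamma n\rceil$ other rounds in which $v$ can be active. By a union bound, with probability $1-o(1)$ all rounds are completed and \eqref{eq:active} holds. Fix such an outcome.

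\step{4}{Splitting the leftover into three parts}
Let $R$ consist of the edges of $D'\cup\Gamma$ which lie in no $C_i$ with $i\in I_0$. Each vertex $v$ lies on $\ell-(k-d(v))=d(v)-3r$ of these cycles. So $R$, the $E_j$, and the $Q_i$ together form a $3r$-regular multidigraph. For $j\in[3]$, the set $E_j$ and the paths $Q_i$ with $i\in I_j$ supply exactly $r$ inedges and $r$ outedges at each vertex of $S_j$. Setting $r_j^\pm(v):=r-d^\pm_{E_j}(v)\in\{r-1,r\}$ for $v\in B_j$, we obtain
\begin{equation}\label{eq:R}
d_R^\pm(v)=\sum_{j:\,v\in B_j}r_j^\pm(v)\quad\text{for }v\in V,\qquad\sum_{v\in B_j}r_j^+(v)=\sum_{v\in B_j}r_j^-(v)\quad\text{for }j\in[3].
\end{equation}
We now partition $R$ into digraphs $R_j$ on $B_j$ with degrees $r_j^\pm(v)$.

By \eqref{eq:active}, we have $\Delta^0(\Gamma\setminus R)\le6\gamma n$. By \eqref{eq:R} and \ref{G1}, we have $d_R^\pm(v)=d_\Gamma^\pm(v)+O(\eps n)$, and hence $\Delta^0(R\setminus\Gamma)\le7\gamma n$. Start with $R_j:=R\cap\Gamma_j$, and add each edge of $R\setminus\Gamma$ to some $R_j$ for which $B_j$ contains both its ends. Then all the \emph{errors} $r_j^\pm(v)-d^\pm_{R_j}(v)$ are $O(\gamma n)$.

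We remove the errors by \emph{exchanges}. Let $j\ne j'$, and let $c^\pm(v)=O(\gamma n)$ be integers, for $v\in B_j\cap B_{j'}$, with $\sum c^+(v)=\sum c^-(v)$. For some $h=O(\sqrt\gamma n)$, Lemma~\ref{lm:degrees} gives an $h$-regular spanning subdigraph of $R_j[B_j\cap B_{j'}]$ and a spanning subdigraph of $R_{j'}[B_j\cap B_{j'}]$ with degrees $h+c^\pm(v)$. Swapping these increases the degrees in $R_j$ by $c^\pm(v)$ and decreases those in $R_{j'}$ by the same amounts.

During three exchanges, the errors remain $O(\gamma n)$, and $R_j$ differs from $\Gamma_j$ in $O(\sqrt\gamma n)$ edges at each vertex. So, by \ref{G1}, \ref{G3}, and Fact~\ref{fact:stable}, the digraphs $R_j$ and $R_j[B_j\cap B_{j'}]$ remain robust $(\nu/2,2\tau)$-outexpanders with $\delta^0\ge pn/5$. This justifies the use of Lemma~\ref{lm:degrees}. The three exchanges are as follows.
\begin{enumerate}[label=\upshape(\arabic*)]
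\item Exchange between $R_1$ and $R_2$ on $S_0\cup S_3$. On $S_3$, let $c^\pm$ be the errors of $R_1$. On $S_0$, choose values of size $O(\gamma n)$ which make the two sums equal. Afterwards $R_1$ has no errors on $S_3$. By \eqref{eq:R}, neither does $R_2$.
\item Exchange between $R_1$ and $R_3$ on $S_0\cup S_2=B_1\setminus S_3$, letting $c^\pm$ be the errors of $R_1$. The two sums agree by \eqref{eq:R}, as there are no errors on $S_3$. Afterwards $R_1$ has no errors.
\item In the same way, exchange between $R_2$ and $R_3$ on $S_0\cup S_1=B_2\setminus S_3$ to remove all errors of $R_2$.
\end{enumerate}
By \eqref{eq:R}, $R_3$ now has no errors either.

\step{5}{Completing the decomposition}
Let $j\in[3]$. Identifying $a_j$ and $b_j$ in $R_j\cup E_j$ gives an $r$-regular digraph, which is a robust $(\nu/4,4\tau)$-outexpander by Fact~\ref{fact:stable}. Theorem~\ref{thm:KO} decomposes it into $r$ Hamilton cycles. These correspond to a decomposition of $R_j\cup E_j$ into $r$ paths from $a_j$ to $b_j$, each with interior $B_j$. Pair these paths arbitrarily with the $r$ paths $Q_i$, $i\in I_j$. Each pair forms a cycle $C_i\supseteq F_i$. Together with the cycles from Step~3, these cycles decompose $G$.
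\end{proof}

\section{Constructing skeletons: proof of Lemma \ref{lm:skeletons}}\label{sec:skeletons}

\begin{proof}[Proof of Lemma~\ref{lm:skeletons}]
Let $W^\pm:=\{w\in W:\exc^\pm(w)>0\}$. We single out the vertices which are almost sources or almost sinks:
\[
W_*^+:=\{v:d_T^-(v)<3\eps n\},\qquad W_*^-:=\{v:d_T^+(v)<3\eps n\},\qquad W_*:=W_*^+\cup W_*^-.
\]
Each $w\in W_*^\pm$ has $\exc^\pm(w)\ge(1-7\eps)n$. So $W_*^\pm\subseteq W^\pm$ and $|W_*|\le3k/n$. Call an edge of $T$ \emph{bad} if it lies inside $W$, enters a vertex of $W_*^+$, or leaves a vertex of $W_*^-$. Let $u_1v_1,\dots,u_hv_h$ be the bad edges. By \eqref{eq:W},
\[
h\le|W|^2/2+3\eps n|W_*|\le2\eps^2k+9\eps k\le10\eps k.
\]
The edge $u_iv_i$ will belong to $L_i$. All other edges at $W$ will be distributed in Step~3.

\step{1}{Choosing the endpoints}
Choose a set $U$ of $k-\exc(T)$ vertices of excess zero which meet no bad edge. This is possible by Proposition~\ref{prop:zero}, since if $k>\exc(T)$, then $k<n$ and the bad edges cover at most $20\eps n$ vertices. Let $s^\pm(v):=1$ for $v\in U$, and $s^\pm(v):=\exc^\pm(v)$ otherwise. Then $\sum_vs^\pm(v)=k$ and
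\begin{equation}\label{eq:load}
d(v):=d_T^-(v)+s^+(v)=d_T^+(v)+s^-(v)\le k.
\end{equation}
Indeed, $d(v)=d_T^{\max}(v)$ if $v\notin U$. If $v\in U$, then $d(v)=(n+1)/2\le\Delta^0(T)$, as $T$ is not regular.

For $i\le h$, call $u_iv_i$ \emph{forward} if $u_i\in W^+$ and $v_i\in W^-$. Let $(f_i,g_i):=(u_i,v_i)$ if $u_iv_i$ is forward, and $(f_i,g_i):=(v_i,u_i)$ otherwise. We claim that there are vertices $x_1,\dots,x_k$ and $y_1,\dots,y_k$ with the following properties.
\begin{enumerate}[label=\upshape(E\arabic*)]
\item Each $v$ occurs $s^+(v)$ times among the $x_i$ and $s^-(v)$ times among the $y_i$.\label{E1}
\item Let $i\le h$. If $u_i\in W_*^+$, then $x_i=u_i$; otherwise $x_i\ne f_i$. If $v_i\in W_*^-$, then $y_i=v_i$; otherwise $y_i\ne g_i$.\label{E2}
\item $x_i\ne y_i$ for all $i\in[k]$.\label{E3}
\end{enumerate}

We first achieve \ref{E1} and \ref{E2}. By symmetry, it suffices to choose the $x_i$. Take $s^+(v)$ copies of each vertex $v$. Call $i$ \emph{fixed} if $i\le h$ and $u_i\in W_*^+$, and give each fixed $i$ a copy of $u_i$. This uses at most $|W|<s^+(u)$ copies of each $u\in W_*^+$. We must match the other indices to the remaining copies, and each index excludes the copies of at most one vertex. By Hall's theorem, it is enough to show that every vertex $w$ satisfies
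\[
|\{i\le h:i\text{ is not fixed},\ f_i=w\}|+|\{i\le h:i\text{ is fixed},\ u_i\ne w\}|\le k-s^+(w).
\]
If $W_*^+$ contains a vertex other than $w$, then $k-s^+(w)\ge n/2\ge s^+(w)/2$, so the right-hand side is at least $k/3\ge h$. Otherwise the second term is zero, and by \eqref{eq:load} it suffices to bound the first by $d_T^-(w)$. If $w\in W^+\setminus W_*$, then at most $|W|\le d_T^-(w)$ bad edges meet $w$. For any other $w$, all edges counted by the first term enter $w$. So the inequality holds.

Subject to \ref{E1} and \ref{E2}, minimise the number of $i$ with $x_i=y_i$. Suppose that $x_i=y_i=z$ for some $i$. Then $z\in U$. So $i$ is not fixed, $z$ occurs nowhere else in either sequence, and $z$ is none of the $f_j$. If $j\ne i$ is not fixed and \ref{E2} permits $x_j$ in position $i$, then swapping $x_i$ and $x_j$ contradicts minimality. Moreover, a vertex which occurs as $x_j$ for a fixed $j$ also occurs for a non-fixed one. It follows that $i\le h$ and $x_j=f_i$ for all $j\ne i$.

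Thus $s^+(f_i)=k-1$, and \eqref{eq:load} gives $d_T^-(f_i)\le1$. In particular $f_i\in W_*^+$, so $f_i=v_i$ because $i$ is not fixed. Hence $v_i$ is the only vertex of positive excess, and its only inneighbour is $u_i$. Symmetrically, $u_i$ is the only vertex of negative excess, and its only outneighbour is $v_i$. So $T$ is an apex tournament, a contradiction. This proves the claim.

Form $T^*$ by adding the auxiliary edges $y_ix_i$ to $T$. By \ref{E1} and \eqref{eq:load}, we have $d^\pm_{T^*}(v)=d(v)$ for all $v$.

\step{2}{Placing the vertices of $W$}
Initially, let $L_i$ consist of $y_ix_i$ and, if $i\le h$, of $u_iv_i$. For $i\le h$ we have $x_i\ne v_i$ and $y_i\ne u_i$. This follows from \ref{E1} if $u_iv_i$ is forward, and from \ref{E2} otherwise. So $L_i$ is a linear forest unless $(x_i,y_i)=(u_i,v_i)$, in which case it is a $2$-cycle. In that case $u_i\notin W^-$ and $v_i\notin W^+$ by \ref{E1}. The bad edge $u_iv_i$ must then lie inside $W$ and be forward, and \ref{E2} gives $u_i\in W_*^+$ and $v_i\in W_*^-$.

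Let $t\le h$ be the number of $2$-cycles among the $L_i$. We claim that
\begin{equation}\label{eq:room}
d(v)\le k-t\qquad\text{for all }v\notin W_*,
\end{equation}
which gives (ii). For $t=0$ this is \eqref{eq:load}. If $t>0$, then $W_*^+$ and $W_*^-$ are both non-empty, so $k\ge|\exc(v)|+(1-7\eps)n$. Since $d(v)\le|\exc(v)|+(n+1)/2$, we get $k-d(v)\ge n/3\ge d(v)/3$. Hence $k-d(v)\ge k/4\ge t$.

Each $w\in W_*^+$ now lies in exactly $d(w)$ of the $L_i$. Indeed, it occurs $s^+(w)$ times as $x_i$, and $d_T^-(w)$ further times as $v_i$. It never occurs as $y_i$, and it occurs as $u_i$ only when $x_i=w$. The same count holds for $W_*^-$ by symmetry.

Each $w\in W\setminus W_*$ lies in at most $|\exc(w)|+|W|\le d(w)$ of the $L_i$. Add $w$ as an isolated vertex to the earliest $L_i$ which are not $2$-cycles and do not contain $w$, until it lies in exactly $d(w)$ of them. This is possible by \eqref{eq:room}, and
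\begin{equation}\label{eq:early}
\text{$w$ is added to $L_i$ only if }i\le d(w)+t\le d_T^{\max}(w)+10\eps k.
\end{equation}

\step{3}{Placing the remaining edges}
The edges still to be placed run between $W$ and $V'$. We add each of them to some $L_i$ which does not yet contain its end in $V'$, and we keep all in- and outdegrees in $L_i$ at most $1$. So linear forests remain linear forests. Throughout, a vertex of $V'$ in $L_i$ is either $x_i$, $y_i$, or a neighbour in $L_i$ of a vertex of $W$. Hence
\begin{equation}\label{eq:sparse}
|V(L_i)\cap V'|\le2|W|+2,\quad\text{and each $v\in V'$ lies in at most $\eps n+|W|$ of the $L_i$.}
\end{equation}

Consider each $w\in W$ in turn. It lies in $d(w)$ of the $L_i$ and has $d(w)$ outedges in $T^*$. So the number $q$ of its unplaced outedges equals the number of $L_i$ which contain $w$ but no outedge at $w$. If $w\in W_*^-$, then $q=0$. Otherwise $q\ge3\eps n-|W|$. In the latter case, form a bipartite graph between these $q$ edges and these $q$ skeletons, joining $wv$ to $L_i$ if $v\notin V(L_i)$. By \eqref{eq:W} and \eqref{eq:sparse}, this graph has minimum degree at least $q/2$, so it has a perfect matching. Place the outedges at $w$ accordingly, and then place the inedges at $w$ in the same way.

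At the end, all the required edges have been placed, and every vertex of $W$ in $L_i$ has in- and outdegree $1$ there. This gives (i), and \eqref{eq:sparse} gives (iii). Finally, let $i>10\eps k\ge h$. Then $L_i$ has one component containing $y_ix_i$ and one for each vertex added in Step~2. Each component has exactly two vertices in $V'$, so (iv) follows from \eqref{eq:early}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Exceptional tournaments}

Theorem~\ref{thm:main} also yields the bound $\pn(T)\le\texc(T)+o(n)$ for all tournaments, which is \cite[Corollary 1.9]{GGKLO}. Indeed, let $T$ be large and exceptional, and reverse one edge between two vertices of excess zero. The resulting tournament $T'$ is not exceptional, so
\[
\pn(T)\le\pn(T')+2=\texc(T')+2\le\texc(T)+4.
\]
The exact value is $\pn(T)=\texc(T)+1$, by \cite[Theorem 5.1]{GGKLO}. Together with Theorem~\ref{thm:main}, this determines the path number of every sufficiently large tournament.

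\subsection{A remark about Lemma \ref{lm:cycles}}

Condition (c) was used only to find linearly many forests inside each of three disjoint vertex sets. It would be interesting to know whether it can be omitted.

\end{document}
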